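\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ALO}{\mathrm{ALO}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\off}{off}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Approximate Leave-One-Out for Nonsmooth Losses and Penalties\\ under Arbitrary Sub-Gaussian Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

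\begin{abstract}
Approximate leave-one-out (ALO) formulas for nonsmooth problems, such as the span rule for support vector machines, are derived by freezing an active set that in fact changes when an observation is deleted. In the proportional regime, their existing justifications require Gaussian features and a differentiable loss.

We remove both requirements. In the presence of a ridge term, the one-step ALO formula is consistent for every sub-Gaussian feature distribution, with no response model, density, independence of coordinates or concentration of quadratic forms. The loss may have kinks, as the hinge and quantile losses do. The penalty may be any convex function whose proximal map has $\exp(o(n\log n))$ affine pieces, and we show that this threshold is sharp. For losses without kinks, group penalties are covered as well. The guarantee is uniform over large families of tuning parameters, so tuning by ALO attains the oracle risk. The rate is logarithmic, which is unavoidable in this generality. The proof does not count active-set changes. It uses an entropy argument along nested folds.
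\end{abstract}

\noindent\textbf{Keywords:} approximate leave-one-out; span rule; nonsmooth loss; generalized Lasso; entropy increments.

\section{Introduction}

\subsection{Main challenge and summary of contributions}

Leave-one-out cross-validation (LO) needs no model for the data, but it needs $n$ refits. For a nonsmooth estimator, the standard shortcut is to freeze the active set of the full fit and solve a linear system. Opper and Winther \cite{OW} and Vapnik and Chapelle \cite{VC} did this for the support vector machine (SVM), and Obuchi and Kabashima \cite{OK} for the Lasso. Wang et al.\ \cite{Wang} developed it into a general ALO method for nonsmooth losses and penalties.

When the dimension $p$ is comparable to $n$, the active set does not stay fixed. Recent work \cite{Auddy,B1,B2,Lin} shows that ALO is accurate nonetheless, if the features are Gaussian and the loss is differentiable. Under those hypotheses, however, mean-field formulas also estimate the risk. The main reason to prefer ALO is the hope that it shares the model-free validity of LO. This leaves two questions.
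\begin{itemize}
\item[] \textbf{Q.1}: Is ALO accurate when the law of the data has no special structure?
\item[] \textbf{Q.2}: Is it accurate when the loss has kinks, as it does for the SVM?
\end{itemize}
We answer both for strongly convex objectives and sub-Gaussian features.
\begin{itemize}
\item If the proximal map of the penalty has at most $e^{Kn}$ affine pieces, the mean absolute difference between the ALO and LO predictions is at most
\[
C\Big(\frac{K+\log\log n}{\log n}\Big)^{1/5}
\]
(Theorem~\ref{thm:main}). This covers the hinge, quantile, Huber, logistic and squared losses, each with an $\ell_1$, fused or total-variation penalty or with polyhedral constraints. The formula is used without smoothing, and ties may be broken arbitrarily.
\item The bound holds simultaneously over $\exp(n^{1/4})$ choices of loss and penalty. Minimizing ALO therefore selects an asymptotically best model (Corollary~\ref{cor:risk}).
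\item The error can be of order $K/\log n$, even for Rademacher features. Thus ALO is uniformly consistent over our class if and only if $K=o(\log n)$. Moreover, bounds on the norm and covariance of the features cannot replace the tail condition (Theorem~\ref{thm:lower}).
\end{itemize}

The reason ALO works is as follows. Delete a fold of $k$ observations, once from the true problem and once from the frozen problem. The two fits differ by a vector $u$ of norm $O(\sqrt k)$. This vector depends on the fold only through the active set. To change the predictions on the fold appreciably, $u$ must be aligned with the deleted features, and by sub-Gaussianity this takes order $n$ bits of information about them. An active set of entropy $o(n\log n)$ cannot supply that many bits at each of order $\log n$ fold sizes.

\subsection{Related work}

For smooth problems, ALO was analyzed in high dimensions by Rahnama Rad and Maleki \cite{RM}. Stephenson and Broderick \cite{SB} treat $\ell_1$ penalties in a sparse regime where the deleted fits share a support. Auddy et al.\ \cite{Auddy} treat the elastic net with Gaussian features. Two lines of work are closest to ours.
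\begin{enumerate}
\item Lin et al.\ \cite{Lin}, our starting point, bound the number of active-set changes for block penalties, smooth losses and Gaussian features. They compare LO with an exact refit on the active set, at rate $n^{-1/2}\log^{3/2}n$. Their results do not cover the Newton step, non-Gaussian designs, fused penalties or data-dependent tuning. Theorem~\ref{thm:main} addresses all four.
\item Bellec \cite{B1,B2} compares ALO with mean-field corrections. In \cite{B2} he obtains the rate $n^{-1/2}$ for every finite strongly convex penalty. He assumes Gaussian features, single-index responses, and a loss with bounded Lipschitz derivative. Theorem~\ref{thm:lower} shows that consistency for arbitrary penalties does not extend to Rademacher features.
\end{enumerate}
Both give faster rates than ours in their settings. Outside the Gaussian case, Zhang et al.\ \cite{Zhang} characterize the risk for smooth losses under a Poincar\'e inequality, and Liu \cite{Liu} studies the update of one feature column under sub-Gaussian designs. We know of no earlier proof that the span rule is consistent in the proportional regime, even for Gaussian features.

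Two ideas in the proof are borrowed. Bounding selection bias by mutual information is due to Russo and Zou \cite{RZ}; see also Xu and Raginsky \cite{XR}. Telescoping entropies to find a scale of approximate independence is the idea of Tao's entropy decrement argument \cite{Tao}.

\subsection{Notation}

We write $\|\cdot\|$ for Euclidean and operator norms, $\|x\|_B^2=x^\top Bx$, and $P_V$ for the orthogonal projector onto $V$. The design $X$ has rows $x_j^\top$, and $R=\|X\|$. A set used as a subscript, as in $X_T$ or $\alpha_T$, selects rows or entries. The observations outside $I$ are denoted by $\cD_{-I}$. The matrix $\off(G)$ is $G$ with its diagonal set to zero, and $H$ is Shannon entropy in nats. We fix $L\ge2$ and take $n\ge16$. Constants $C$ depend only on $L$.

\subsection{Organization}

Section~\ref{sec:model} states the assumptions and results. Section~\ref{sec:proof} proves the main theorem, and Section~\ref{sec:rest} proves the other results. Section~\ref{sec:disc} discusses limitations. The appendices prove the supporting lemmas.

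\section{Model, assumptions, and main results}\label{sec:model}

\subsection{Data generation model, loss, and regularizer}

Let $(x_j,y_j)$, $j\le n$, be independent copies of $(x,y)\in\R^p\times\R$. For $I\subseteq\{1,\dots,n\}$ put
\[
F_I(\beta)=\sum_{j\notin I}\ell(y_j;x_j^\top\beta)+r(\beta)+\frac\mu2\|\beta\|^2,
\qquad b^{I}=\arg\min F_I .
\]
The full fit is $b=b^\emptyset$, and the LO predictions are $z_i=x_i^\top b^{\{i\}}$. Let $\Phi=(\mu\,\Id+\partial r)^{-1}$.

\begin{assumption}[Piecewise smooth loss]\label{as:loss}
The loss is finite, jointly measurable, and convex in $z$. Every $a\in\partial\ell(y;z)$ satisfies $|a|\le\psi(y)+L|z|$, where $\psi\ge0$ and $\E\psi(y)^3\le L$. For each $y$, the graph of $\partial\ell(y;\cdot)$ is a union of at most $L$ arcs. Each arc is either a vertical segment (a \emph{kink}, of slope $\infty$), or the graph over an interval of a function whose derivative is $L$-Lipschitz with values in $[0,L]$.
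\end{assumption}

\begin{assumption}[Penalty]\label{as:pen}
We have $\mu\ge1/L$, and $r:\R^p\to[0,\infty]$ is closed and convex with $r(0)=0$. One of the following holds.
\begin{enumerate}
\item[(a)] The space $\R^p$ is partitioned into at most $e^{Kn}$ Borel cells. On each cell, $\Phi$ agrees with an affine map whose matrix $J$ is symmetric and satisfies $0\preceq J\preceq\mu^{-1}\Id$. We write $J(s)$ for the matrix of the cell containing $s$.
\item[(b)] The loss has no kinks, $p\le Ln$, and $\Phi$ acts separately on coordinate blocks of size at most $L$. Each block map $\Phi_g$ vanishes on a closed convex set $Q_g$ with $B(0,1/L)\subseteq Q_g\subseteq B(0,L)$. Outside $Q_g$ it is $C^2$, with $\|D^2\Phi_g\|\le L$. The matrix $J(s)$ is block diagonal, with block $0$ if $s_g\in Q_g$ and $D\Phi_g(s_g)$ otherwise. In this case one may take $K=0$.
\end{enumerate}
\end{assumption}

Case (b) contains the block penalties and smooth losses of \cite{Lin}, and in particular the group Lasso.

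\subsection{Approximate leave-one-out}

The optimality conditions provide $\alpha\in\R^n$ with
\[
\alpha_j\in\partial\ell(y_j;x_j^\top b),\qquad s=-X^\top\alpha,\qquad b=\Phi(s).
\]
For each $j$, choose an arc containing $(x_j^\top b,\alpha_j)$, and let $d_j\in[0,\infty]$ be its slope at that point. The choices of $\alpha$ and of the arcs must be measurable and are otherwise arbitrary. With $J=J(s)$, the ALO prediction is
\begin{equation}\label{eq:alo}
\hat z_i=x_i^\top b+\alpha_i\gamma_i,\qquad
\gamma_i=\min_w\Big\{\Big\|x_i-\sum_{j\ne i}w_jx_j\Big\|_J^2+\sum_{j\ne i}\frac{w_j^2}{d_j}\Big\}.
\end{equation}
Here $1/\infty=0$, and indices with $d_j=0$ have $w_j=0$ and contribute nothing. If all $d_j$ are finite, then $\gamma_i=x_i^\top J(\Id+\sum_{j\ne i}d_jx_jx_j^\top J)^{-1}x_i$. This is the usual Newton step on the active set \cite{RM,Wang}.

\begin{example}[Span rule]\label{ex:svm}
Let $y=\pm1$, $\ell(y;z)=(1-yz)_+$ and $r=0$, so that $K=0$. Put $a_j=-y_j\alpha_j\in[0,1]$. We may take $d_j=\infty$ when $0<a_j<1$, and $d_j=0$ otherwise. Then
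\[
y_i\hat z_i=y_ix_i^\top b-\mu^{-1}a_i\operatorname{dist}\big(x_i,\spn\{x_j:j\ne i,\ 0<a_j<1\}\big)^2 .
\]
This is the formula of \cite{OW,VC} for the soft-margin SVM without an unpenalized intercept.
\end{example}

\begin{example}[Generalized Lasso]
Let $r(\beta)=\|D\beta\|_1$, where $D$ is any matrix with $N$ rows. On the cell where $D\Phi(s)$ has sign vector $\varsigma$, we have $\Phi(s)=\mu^{-1}P(s-D^\top\varsigma)$. Here $P$ projects onto the common kernel of the rows with $\varsigma_a=0$. Thus $K\le(N/n)\log3$, with no condition on the conditioning of $D$. For $p=O(n)$, $K$ is bounded for the $\ell_1$ norm, the fused Lasso, trend filtering, and total variation on graphs of bounded degree. Adding $N'$ linear inequality constraints that hold at $0$ multiplies the number of cells by at most $2^{N'}$.
\end{example}

\subsection{High-dimensional framework and other assumptions}

\begin{assumption}[Features]\label{as:x}
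For every unit vector $u$, $\E\exp\{n(x^\top u)^2/L^2\}\le2$. In addition, either $p\le Ln$, or $\|x\|\le L$ almost surely.
\end{assumption}

This is the scaling of \cite{Lin}. The features may be discrete, dependent, or supported on a low-dimensional set. Their law may be a mixture under which $\|x\|$ does not concentrate. The response may depend on $x$ in any way, with or without noise.

\begin{assumption}[Tuning]\label{as:tune}
A finite set $\Lambda$ with $\log|\Lambda|\le n^{1/4}$ indexes deterministic triples $(\ell,r,\mu)$. All of them satisfy Assumptions~\ref{as:loss} and~\ref{as:pen} with the same $L$, $K$ and $\psi$.
\end{assumption}

\subsection{Theoretical contributions}

Define
\[
\kappa=\frac{K+\log\log n}{\log n}.
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:loss}--\ref{as:tune},
\[
\E\max_{\lambda\in\Lambda}\frac1n\sum_{i=1}^n|\hat z_i(\lambda)-z_i(\lambda)|\le C\kappa^{1/5}.
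\]
\end{theorem}

For a test function $\phi$, let $\ALO_\phi(\lambda)=n^{-1}\sum_i\phi(y_i;\hat z_i(\lambda))$. For fixed $\beta$, let $\Err_\phi(\beta)=\E\phi(y;x^\top\beta)$.

\begin{corollary}\label{cor:risk}
Under the same assumptions, the following hold.
\begin{enumerate}
\item[(i)] If $|\phi|\le1$ and $\phi$ is $1$-Lipschitz in $z$, then
\[
\E\max_{\lambda\in\Lambda}|\ALO_\phi(\lambda)-\Err_\phi(b(\lambda))|\le C\kappa^{1/5}.
\]
Hence a minimizer $\hat\lambda$ of $\ALO_\phi$ satisfies $\E[\Err_\phi(b(\hat\lambda))-\min_\lambda\Err_\phi(b(\lambda))]\le C\kappa^{1/5}$.
\item[(ii)] For each fixed $\lambda$,
\[
\frac1n\sum_i\E|\hat z_i-z_i|^2\le C\kappa^{1/15},\qquad
\frac1n\sum_i\E|\ell(y_i;\hat z_i)-\ell(y_i;z_i)|\le C\kappa^{1/30}.
\]
\end{enumerate}
\end{corollary}

In Example~\ref{ex:svm}, enclose the misclassification indicator between two ramps of width $t\le1$. By (i), the span estimate $n^{-1}\#\{i:y_i\hat z_i\le0\}$ differs from the test error by at most $\Prob(|x^\top b|\le t)+C\kappa^{1/5}/t$ in mean. So it is consistent unless test predictions accumulate at the decision boundary.

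\begin{theorem}[Sharpness]\label{thm:lower}
Let $p=n$, $\mu=1$ and $\ell(y;z)=-yz$, where $y$ is a uniform sign independent of $x$.
\begin{enumerate}
\item[(i)] Let $x$ be uniform on $\{\pm n^{-1/2}\}^n$, and let $1\le K\le\log n$. There is a separable piecewise linear penalty satisfying Assumption~\ref{as:pen}(a) such that $y_i(\hat z_i-z_i)\ge cK/\log n$ for every $i$ and every dataset. The constant $c>0$ is absolute.
\item[(ii)] Let $x$ be uniform on the standard basis, so that $\|x\|=1$ and $\E xx^\top=\Id/n$. For $r(\beta)=\|\beta\|_1/2$, we have $\E|\hat z_i-z_i|\ge1/(2e)$.
\end{enumerate}
\end{theorem}

The method gives polynomial rates when the active set is known to be stable.

\begin{proposition}\label{prop:poly}
Fix one triple satisfying Assumptions~\ref{as:loss} and \ref{as:pen}(a), with all arcs straight, and let Assumption~\ref{as:x} hold. Let $\sigma_0$ list the cell of $s$ and the indices of the $n$ chosen arcs. Then
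\[
\frac1n\sum_i\E|\hat z_i-z_i|\le C\max_i\Big(\frac{1+H(\sigma_0\mid\cD_{-\{i\}})}{n}\Big)^{1/2}.
\]
For the quantile loss with $r=0$ and corners assigned to the vertical arc, the right side is at most $Cn^{-1/6}\sqrt{\log n}$, provided that $y$ has a conditional density bounded by $L$ given $x$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\hat\lambda\in\Lambda$ be any measurable function of the data, for instance the maximizer in the theorem. All quantities in this section, including the deleted fits, are evaluated at $\hat\lambda$.

We first encode the frozen problem by a label of small entropy. We then show that, at most fold sizes, the fold is nearly orthogonal to any small subspace built from the label and the other observations. This fact is used twice: to compare the true and frozen problems when a whole fold is deleted, and to return from a fold to a single observation. Lemmas~\ref{lem:stab}--\ref{lem:entropy} are proved in Appendix~\ref{app:proofs}.

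\subsection{Existence and stability}

The fits exist and are unique by strong convexity. Write $v^I=-X_I^\top\alpha_I$ and $\psi=(\psi(y_j))_{j\le n}$.

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[(i)] We have $v^I\in\partial F_I(b)$, $\|b-b^I\|\le\|v^I\|/\mu$ and $\|b^I\|\le R\|\psi\|/\mu$.
\item[(ii)] For each fixed $a\ge0$, $\E R^a\le C_a$ and $\E[(1+R)^a(\|b\|^2+\|\alpha\|^2)]\le C_an$.
\item[(iii)] Independently of the data, let $I$ be a uniformly random set of a given size at most $\sqrt n$, and let $i$ be uniform in $I$. Then $\E[(1+R)^a\|\alpha_I\|^2]\le C_a|I|$ and $\E|x_i^\top b^I-z_i|\le Cn^{-1/8}$.
\end{enumerate}
\end{lemma}

Since $0\le\gamma_i\le R^2/\mu$, part (i) gives
\begin{equation}\label{eq:crude}
|\hat z_i-z_i|\le2|\alpha_i|R^2/\mu .
\end{equation}
The expectation in the theorem is therefore at most $C$. We may thus assume that $\kappa$ is smaller than a constant depending on $L$, which also forces $n$ to be large.

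\subsection{Deterministic comparison bounds}

Given a symmetric matrix $0\preceq\bar J\preceq\mu^{-1}\Id$ and slopes $\bar d_j\in[0,\infty]$, define symmetric matrices $A_I$ by
\begin{equation}\label{eq:A}
v^\top A_Iv=\min_w\Big\{\Big\|v-\sum_{j\notin I}w_jx_j\Big\|_{\bar J}^2+\sum_{j\notin I}\frac{w_j^2}{\bar d_j}\Big\}.
\end{equation}
The matrix $A_I$ depends only on $\bar J$, $\bar d$ and $\cD_{-I}$. For $i\in I$, put $f_i(I)=x_i^\top A_Ix_i$.

\begin{lemma}[Frozen responses]\label{lem:A}
\begin{enumerate}
\item[(i)] We have $\delta=A_Iv$ if and only if there are numbers $w_j$, $j\notin I$, such that
\[
\delta=\bar J\Big(v-\sum_{j\notin I}w_jx_j\Big),\qquad
w_j=\bar d_jx_j^\top\delta\ \text{ if }\bar d_j<\infty,\qquad
x_j^\top\delta=0\ \text{ if }\bar d_j=\infty .
\]
\item[(ii)] If $I\subseteq I'$, then $0\preceq A_I\preceq A_{I'}\preceq\mu^{-1}\Id$ and $\operatorname{rank}(A_{I'}-A_I)\le|I'\setminus I|$.
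\end{enumerate}
\end{lemma}

\begin{lemma}[The label]\label{lem:label}
For $0<\eta\le1/C$, there is a countably valued function $\sigma$ of the data that determines $\hat\lambda$ and a pair $(\bar J,\bar d)$, with the following properties.
\begin{enumerate}
\item[(i)] $H(\sigma)\le Kn+Cn\log(1/\eta)$.
\item[(ii)] $|\gamma_i-f_i(\{i\})|\le C\eta(1+R)^6$ for every $i$.
\item[(iii)] If two datasets have the same label and agree outside $I$, then, with primes marking the second dataset and $v=v^I$,
\[
\|(b-b')-A_I(v-v')\|\le C\eta(1+\|X_{I^c}\|)^4\|v-v'\| .
\]
\end{enumerate}
\end{lemma}

From now on $\eta=1/\log n$, and $A_I$ is built from this label. Thus $H(\sigma)\le C\kappa n\log n$.

\subsection{Entropy increments along nested folds}

\begin{lemma}\label{lem:entropy}
Let $\sigma$ be any countably valued function of the data with finite entropy, and let $I_*$ be a deterministic set of $k$ indices. Let $W_0\subseteq\dots\subseteq W_M\subseteq I_*$ be sets that may depend on the data, and write $\omega=(W_0,\dots,W_M)$. For $T\subseteq W_m\setminus W_{m-1}$, let $V_m(T)$ be a subspace of dimension at most $2k$ that is a measurable function of $\sigma$, $\omega$ and $\cD_{-(W_{m-1}\cup T)}$. Put
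\[
Z_m=\max_{T\subseteq W_m\setminus W_{m-1}}\|X_TP_{V_m(T)}\|^2 .
\]
Then
\[
\sum_{m=1}^M\E Z_m\le\frac{4L^2}{n}\Big[H(\sigma\mid\cD_{-I_*})+Mk\log\big(100(M+2)\big)\Big].
\]
\end{lemma}

We choose the folds as follows. Set
\[
q=\lceil1/\kappa\rceil,\qquad M=\Big\lfloor\frac{\log n}{2\log q}\Big\rfloor,\qquad \zeta=\kappa\log(1/\kappa).
\]
Since $q\le1+\log n$ and $n$ is large, $M\ge\log n/(4\log q)$. Order the indices uniformly at random, independently of the data, and let $I_m$ consist of the first $q^m$ of them. Apply Lemma~\ref{lem:entropy} conditionally on the ordering, with $I_*=I_M$ and $k=q^M\le\sqrt n$. For every admissible choice of the sets $W_m$ and the subspaces $V_m(T)$, we obtain
\begin{equation}\label{eq:Z}
\frac1M\sum_{m=1}^M\E Z_m\le C\kappa\log q+Cn^{-1/2}\log\big(100(M+2)\big)\le C\zeta .
\end{equation}
In any expression involving the level $m$, the index $i$ is drawn uniformly from $I_m\setminus I_{m-1}$. It is then uniform on $\{1,\dots,n\}$ and independent of the data. Expectations include this auxiliary randomness.

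\subsection{Deleting a fold}

\begin{lemma}\label{lem:fold}
$\displaystyle\frac1M\sum_{m=1}^M\E\big|x_i^\top b+\alpha_if_i(I_m)-x_i^\top b^{I_m}\big|\le C\sqrt\zeta$.
\end{lemma}

\begin{proof}
Write $I=I_m$, $U=I_m\setminus I_{m-1}$, $A=A_I$ and $v=v^I$.

\emph{Step 1: the discrepancy is nearly a function of the label.} With the ordering held fixed, define $u$ and $e$ by
\[
u=\E[\,b-Av-b^I\mid\sigma,\cD_{-I}\,],\qquad b-b^I=Av+u+e .
\]
Since $\|b-Av-b^I\|\le2\|v\|/\mu$, Lemma~\ref{lem:stab} gives $\E\|u\|^2\le C|I|$.

Draw a second dataset, conditionally independent of the first and with the same conditional law given $(\sigma,\cD_{-I})$. The two datasets share $A$ and $b^I$. Hence $e$ is the conditional mean of $(b-b')-A(v-v')$ given the first dataset. The pairs $(\cD_{-I},v)$ and $(\cD_{-I},v')$ have the same law, so Lemma~\ref{lem:label}(iii) gives
\[
\E\|e\|^2\le C\eta^2\,\E[(1+R)^8\|v\|^2]\le C\eta^2|I| .
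\]

\emph{Step 2: the fold is nearly orthogonal to it.} Let $\varepsilon\in\R^U$ have entries $\varepsilon_j=x_j^\top b+\alpha_jf_j(I)-x_j^\top b^I$. Substituting $v=-X_I^\top\alpha_I$ gives
\[
\varepsilon=X_Uu+X_Ue-\off(X_UAX_U^\top)\alpha_U-X_UAX_{I_{m-1}}^\top\alpha_{I_{m-1}} .
\]
In Lemma~\ref{lem:entropy} take $W_m=I_m$ and
\[
V_m(T)=\spn\{u\}+A\spn\{x_j:j\in U\setminus T\}.
\]
The choice $T=U$ bounds the first term of $\varepsilon$, and Lemma~\ref{lem:off} bounds the third. Thus
\[
\|\varepsilon\|\le\sqrt{Z_m}\,\|u\|+R\|e\|+4\mu^{-1}R\sqrt{Z_m}\,\|\alpha_I\|+\mu^{-1}R^2\|\alpha_{I_{m-1}}\| .
\]
Since $|U|\ge|I|/2$, Cauchy--Schwarz and Lemma~\ref{lem:stab}(iii) give
\[
\E|\varepsilon_i|\le|U|^{-1/2}\,\E\|\varepsilon\|\le C\big(\sqrt{\E Z_m}+\eta+q^{-1/2}\big).
\]
Average over $m$ and use \eqref{eq:Z}.
\end{proof}

\subsection{Restoring the rest of the fold and completion of the proof}

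It remains to replace $f_i(I_m)$ by $f_i(\{i\})$. This is delicate when the loss has kinks. A single linear dependence among the observations at kinks can make $f_i(\{i\})$ vanish for all of them, and deleting a fold would hide that dependence. We rule this out by applying Lemma~\ref{lem:entropy} to data-dependent folds.

\begin{lemma}\label{lem:restore}
With $\Delta=f_i(I_m)-f_i(\{i\})\ge0$, we have $M^{-1}\sum_{m=1}^M\E[|\alpha_i|\Delta]\le C\zeta^{1/4}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Gram matrix bound.} Put $\theta=\zeta^{1/4}$ and
\[
W_m=\{j\in I_m:f_j(I_m)\ge\theta\}.
\]
These sets are nested by Lemma~\ref{lem:A}(ii). Write $U=W_m\setminus W_{m-1}$ and $B=A_{W_m}$, and take
\[
V_m(T)=\operatorname{range}(A_{I_m}-B)+B\spn\{x_j:j\in U\setminus T\}.
\]
This subspace has dimension at most $|I_m|$. Given $\sigma$ and $\omega$, it involves no observation in $W_{m-1}\cup T$, so \eqref{eq:Z} applies.

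Since $0\preceq A_{I_m}-B\preceq\mu^{-1}P_{V_m(U)}$, we have $x_j^\top Bx_j\ge f_j(I_m)-Z_m/\mu$ for $j\in U$. Combining this with Lemma~\ref{lem:off} and $Z_m\le R^2$ yields
\begin{equation}\label{eq:gram}
X_UBX_U^\top\succeq\operatorname{diag}\big(f_j(I_m)\big)_{j\in U}-\mathcal E\,\Id,\qquad
\mathcal E=5R\sqrt{Z_m}/\mu .
\end{equation}

\emph{Step 2: the inner fold carries little weight.} Let $w\in\R^n$ be the least-norm minimizer of $\|X^\top w\|_{\bar J}^2+\sum_{j\ne i}w_j^2/\bar d_j$ subject to $w_i=1$. The minimum equals $f_i(\{i\})$, and $w$ depends only on the data and $i$. Put
\[
t=\|w_{W_m\setminus\{i\}}\|,\qquad \rho=\|w_{W_m\cap I_{m-1}}\|/t\in[0,1],
\]
with $\rho=0$ if $t=0$. Condition on the data, $I_m$ and $i$. Then $w$ and $W_m$ are fixed, and $I_{m-1}$ is a uniform subset of $I_m\setminus\{i\}$ of size $q^{m-1}$. Hence $\E\rho^2\le2/q$.

\emph{Step 3: a pointwise bound.} We claim that
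\begin{equation}\label{eq:Delta}
\Delta\le\theta+C(1+R)^4\big(\sqrt{Z_m}+\rho\big)/\theta .
\end{equation}
Put $R_0=R/\sqrt\mu$ and $\nu=2R_0\rho/\sqrt\theta$. We always have $\Delta\le f_i(I_m)\le R_0^2$. This proves \eqref{eq:Delta} in three cases:
\begin{itemize}
\item if $f_i(I_m)<\theta$, then $\Delta<\theta$;
\item if $\mathcal E>\theta/2$, then $\Delta\le2R_0^2\mathcal E/\theta$;
\item if $\nu>1$, then $\Delta\le R_0^2\nu^2$.
\end{itemize}
In the remaining case, $i\in U$ and $\rho^2\le\theta/(4R_0^2)\le1/4$. Since $W_{m-1}\subseteq W_m\cap I_{m-1}$, we have $\|w_{W_{m-1}}\|\le\rho t$ and $\|w_{U\setminus\{i\}}\|^2\ge t^2/2$.

In the objective defining $w$, drop the terms $w_j^2/\bar d_j$ with $j\in W_m$, and minimize over the coordinates outside $W_m$. This gives the first inequality below. The second follows from the triangle inequality and \eqref{eq:gram}:
\[
\sqrt{f_i(\{i\})}\ \ge\ \|X_{W_m}^\top w_{W_m}\|_B\ \ge\ \big(f_i(I_m)-\mathcal E+\theta t^2/4\big)^{1/2}-R_0\rho t .
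\]
With $a=(f_i(I_m)-\mathcal E)^{1/2}$ and $h=t\sqrt\theta/2$, the right side is $\sqrt{a^2+h^2}-\nu h$. By Cauchy--Schwarz this is at least $a\sqrt{1-\nu^2}$. Hence $\Delta\le\mathcal E+R_0^2\nu^2$, which proves \eqref{eq:Delta}.

Multiply \eqref{eq:Delta} by $|\alpha_i|$, apply Cauchy--Schwarz and Lemma~\ref{lem:stab}(ii), and average over $m$. By \eqref{eq:Z} and Step 2, the result is at most $C\theta+C\sqrt\zeta/\theta\le C\zeta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $m$,
\[
\hat z_i-z_i=\alpha_i\big(\gamma_i-f_i(\{i\})\big)-\alpha_i\Delta
+\big(x_i^\top b+\alpha_if_i(I_m)-x_i^\top b^{I_m}\big)+\big(x_i^\top b^{I_m}-z_i\big).
\]
Take absolute values and expectations, and average over $m$. Lemmas~\ref{lem:label}(ii), \ref{lem:restore}, \ref{lem:fold} and \ref{lem:stab}(iii) bound the four terms in turn. Since $i$ is uniform and independent of the data,
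\[
\E\,\frac1n\sum_{j=1}^n|\hat z_j-z_j|\le C\big(\eta+\zeta^{1/4}+\zeta^{1/2}+n^{-1/8}\big)\le C\kappa^{1/5}.\qedhere
\]
\end{proof}

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Corollary~\ref{cor:risk}}

(i) Let $\hat\lambda$ maximize the discrepancy. By Theorem~\ref{thm:main}, we may replace $\hat z_i$ by $z_i$. The LO average is the mean of $k^{-1}\sum_{i\in I}\phi(y_i;z_i)$ over a uniform set $I$ of size $k=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem:stab}(iii), replacing $z_i$ by $x_i^\top b^I$ costs $Cn^{-1/8}$ in expectation. Given $I$ and $\cD_{-I}$, the maximal form of Hoeffding's inequality gives
\[
\E\max_\lambda\Big|\frac1k\sum_{i\in I}\phi(y_i;x_i^\top b^I(\lambda))-\Err_\phi(b^I(\lambda))\Big|
\le\sqrt{\frac{2\log(2|\Lambda|)}{k}}\le Cn^{-1/8}.
\]
Finally, $|\Err_\phi(b^I)-\Err_\phi(b)|\le L\|b-b^I\|/\sqrt n$, which has mean at most $Cn^{-1/4}$. This proves the uniform bound. The excess risk of an ALO minimizer is at most twice the maximal discrepancy.

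(ii) We use the score contraction of \cite{Lin}, which extends to subgradients. Monotonicity of $\partial F_{\{i\}}$ gives $\alpha_i(z_i-x_i^\top b)\ge0$. Monotonicity of $\partial\ell(y_i;\cdot)$ then gives
\[
|\alpha_i|\le\max\{|a|:a\in\partial\ell(y_i;z_i)\}\le\psi(y_i)+L|z_i| .
\]
Given $\cD_{-\{i\}}$, the variable $z_i$ is sub-Gaussian with scale $L\|b^{\{i\}}\|/\sqrt n$. By Lemma~\ref{lem:stab} and H\"older's inequality, $z_i$ and $\alpha_i$ have bounded moments of order $11/4$. By \eqref{eq:crude}, $\hat z_i-z_i$ has a bounded moment of order $5/2$. For uniform $i$, interpolation gives
\[
\big(\E|\hat z_i-z_i|^2\big)^{1/2}\le\big(\E|\hat z_i-z_i|\big)^{1/6}\big(\E|\hat z_i-z_i|^{5/2}\big)^{1/3}\le C\kappa^{1/30}.
\]
The loss difference is at most $|\hat z_i-z_i|(\psi(y_i)+L|z_i|+L|\hat z_i-z_i|)$, and Cauchy--Schwarz finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

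As in the non-attainment example of \cite{Lin}, a linear loss makes the fits explicit. We have $\alpha_j=-y_j$, $d_j=0$ and $s=\sum_jy_jx_j$. Hence $b^{\{i\}}=\Phi(s-y_ix_i)$ and $\hat z_i=x_i^\top b-y_ix_i^\top Jx_i$.

(i) Let $N=\lfloor Kn/\log(4n+3)\rfloor\le n$. Penalize each of the first $N$ coordinates by
\[
r_0(t)=\frac1{4\sqrt n}\sum_{k=-n}^n\Big(\Big|t-\frac k{2\sqrt n}\Big|-\frac{|k|}{2\sqrt n}\Big),
\]
and let $r$ ignore the other coordinates. The function $r_0$ is convex and even, and vanishes at $0$. Its subdifferential at $k/(2\sqrt n)$ is $[2k-1,2k+1]/(4\sqrt n)$. So its scalar proximal map equals $k/(2\sqrt n)$ on the interval $[k-\frac14,k+\frac14]/\sqrt n$, for every $|k|\le n$. This map has $4n+3$ affine pieces, so $\Phi$ has at most $(4n+3)^N\le e^{Kn}$.

Every coordinate of $s$ and of $s-y_ix_i$ has the form $k/\sqrt n$ with $|k|\le n$. On the first $N$ coordinates, therefore, $J$ vanishes while $b-b^{\{i\}}$ agrees with $y_ix_i/2$. On the other coordinates ALO is exact. Thus $y_i(\hat z_i-z_i)=N/(2n)\ge cK/\log n$.

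(ii) With probability $(1-1/n)^{n-1}\ge1/e$, no other observation has the feature vector $x_i$. On this event $z_i=0$, $x_i^\top b=y_i/2$ and $x_i^\top Jx_i=1$. Hence $\hat z_i=-y_i/2$.\qed

\subsection{Proof of Proposition~\ref{prop:poly}}

Take $(\bar J,\bar d)=(J,d)$. Then $A_{\{i\}}$ is determined by $\sigma_0$ and $\cD_{-\{i\}}$, and the proof of Lemma~\ref{lem:label}(iii) applies with $\eta=0$. Hence $u=b+\alpha_iA_{\{i\}}x_i-b^{\{i\}}$ is almost surely a function of $(\sigma_0,\cD_{-\{i\}})$. Moreover, $\hat z_i-z_i=x_i^\top u$ and $\|u\|\le2|\alpha_i|R/\mu$. Apply Lemma~\ref{lem:entropy} with $M=k=1$, $W_0=\emptyset$, $W_1=\{i\}$ and $V_1=\spn\{u\}$. Cauchy--Schwarz gives the first claim.

For the quantile loss, $\sigma_0$ is the sign vector of the residuals $e_j=y_j-x_j^\top b$. On $\{e_j>0\}$, $\alpha_j$ equals a fixed constant $a$. So on this event $b$ is the minimizer of $F_{\{j\}}(\beta)+ax_j^\top\beta$, which does not involve $y_j$. The same argument applies on $\{e_j<0\}$. Hence $\Prob(0<|e_j|\le\tau)\le2L\tau$, and likewise for the residuals $e_j'$, $j\ne i$, of $b^{\{i\}}$.

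If $e_j$ and $e_j'$ have different signs, then either $|e_j-e_j'|>\tau$, or one of them has modulus in $(0,\tau]$. Since $\sum_j(e_j-e_j')^2\le CR^4$, the expected number of sign changes is at most $4Ln\tau+C\tau^{-2}$. For $\tau=n^{-1/3}$ this is at most $Cn^{2/3}$. Listing the changes shows that $H(\sigma_0\mid\cD_{-\{i\}})\le Cn^{2/3}\log n$.\qed

\section{Discussion}\label{sec:disc}

\subsection{Assumptions that remain essential}

\paragraph{Tails and complexity.} Theorem~\ref{thm:lower} exhibits two ways in which ALO can fail. Rare features let one observation determine a coefficient. A penalty with $\exp(cn\log n)$ pieces can resolve the lattice on which discrete data lie. We do not know the weakest sufficient tail condition.

\paragraph{Ridge.} As in \cite{B2,Lin}, strong convexity supplies stability. Our theorem does not cover the pure Lasso, the hard-margin SVM or an unpenalized intercept.

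\paragraph{Other penalties.} We do not treat the nuclear norm, or group penalties combined with a loss that has kinks. The sorted $\ell_1$ norm can have $\exp(\Theta(p\log p))$ cells, so for $p\asymp n$ it lies at the threshold and is not covered.

\subsection{Computational implications and further questions}

Formula \eqref{eq:alo} requires one fit followed by linear algebra, and Theorem~\ref{thm:main} accounts for its whole error when that fit is exact. The best power of $K/\log n$ lies between $1/5$ and $1$. The lower bound uses an artificial penalty, so it remains open whether the SVM and the elastic net admit a polynomial rate under Assumption~\ref{as:x} alone.

\appendix
\section{Preliminaries}

We use the standard net and decoupling arguments \cite{Ver} in the following forms.

\begin{lemma}\label{lem:net}
For a deterministic set $T$ and a deterministic subspace $V$,
\[
\E\exp\{n\|X_TP_V\|^2/(4L^2)\}\le5^{\dim V}2^{|T|}.
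\]
\end{lemma}

\begin{proof}
The unit sphere of $V$ has a $\frac12$-net of size at most $5^{\dim V}$, and $\|X_TP_V\|\le2\max_u\|X_Tu\|$ over this net. For each unit vector $u$, independence of the rows gives $\E\exp\{n\|X_Tu\|^2/L^2\}\le2^{|T|}$.
\end{proof}

\begin{lemma}\label{lem:off}
Let $B$ be symmetric. Suppose that $V(T)\supseteq B\spn\{x_j:j\in U\setminus T\}$ for every $T\subseteq U$. Then
\[
\|\off(X_UBX_U^\top)\|\le4\|B\|R\max_{T\subseteq U}\|X_TP_{V(T)}\| .
\]
\end{lemma}

\begin{proof}
For a uniform subset $T$ of $U$ and distinct $j,j'\in U$, we have $\Prob(j\in T,\ j'\notin T)=1/4$. So the off-diagonal part is four times the average of the blocks $X_TBX_{U\setminus T}^\top$, padded with zeros. Each block equals $X_TP_{V(T)}BX_{U\setminus T}^\top$.
\end{proof}

\section{Proofs for Section~\ref{sec:proof}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:stab}}

(i) The optimality conditions give $v^I\in\partial F_I(b)$ and $0\in\partial F_I(b^I)$. Since $0\in\partial r(0)$, the set $\partial F_I(0)$ contains a vector of norm at most $R\|\psi\|$. Both bounds follow from the $\mu$-strong monotonicity of $\partial F_I$.

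(ii) If $p\le Ln$, apply Lemma~\ref{lem:net} with $V=\R^p$. Jensen's inequality gives $\E e^{R^2/(4L^2)}\le C$.

If $\|x\|\le L$, put $V(T)=\spn\{x_j:j\notin T\}$ and $Y=\max_T\|X_TP_{V(T)}\|$. Conditioning on $\cD_{-T}$ and summing over $T$ gives $\E e^{nY^2/(4L^2)}\le20^n$. Lemma~\ref{lem:off} gives $R^2\le L^2+4RY$, so $R\le L+4Y$.

In both cases all moments of $R$ are bounded. By (i) and Assumption~\ref{as:loss}, $\|b\|+\|\alpha\|\le C(1+R)^2\|\psi\|$ for every $\lambda$. Now use $\E\|\psi\|^3\le Ln^{3/2}$ and H\"older's inequality.

(iii) The first claim follows from (ii) by averaging over $I$. For the second, put $g_\lambda=b^I(\lambda)-b^{\{i\}}(\lambda)$. By (i), $\|g_{\hat\lambda}\|\le2R\|\alpha_I\|/\mu$, so $\E\|g_{\hat\lambda}\|^2\le C\sqrt n$. Given $(I,i)$, the family $(g_\lambda)$ is independent of $x_i$. Hence, with $0/0=0$,
\[
\E\max_\lambda\frac{(x_i^\top g_\lambda)^2}{\|g_\lambda\|^2}\le\frac{L^2\log(2|\Lambda|)}n\le Cn^{-3/4}.
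\]
Cauchy--Schwarz gives $\E|x_i^\top g_{\hat\lambda}|\le Cn^{-1/8}$.\qed

\subsection{Proof of Lemma~\ref{lem:A}}

The partial minimum of a nonnegative quadratic form is attained, and is again a nonnegative quadratic form. The conditions in (i) are the first-order conditions for $w$ in \eqref{eq:A}. Let $w$ be a minimizer at $v$. The function
\[
\tilde v\mapsto\Big\|\tilde v-\sum_{j\notin I}w_jx_j\Big\|_{\bar J}^2+\sum_{j\notin I}\frac{w_j^2}{\bar d_j}-\tilde v^\top A_I\tilde v
\]
is nonnegative and vanishes at $v$. Its gradient vanishes there, so $A_Iv=\bar J(v-\sum_jw_jx_j)$. This proves (i).

Allowing more coordinates of $w$ lowers the minimum, which gives the ordering in (ii). If $A_{I'}v$ is orthogonal to $x_j$ for all $j\in I'\setminus I$, extend $w$ by zeros. Then (i) shows that $A_Iv=A_{I'}v$. This proves the rank bound.\qed

\subsection{Proof of Lemma~\ref{lem:label}}

\noindent\textbf{Step 1: the label and its entropy.}
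The label records $\hat\lambda$. For each $j$, it records the index of the chosen arc, the integer $\lfloor x_j^\top b/\eta\rfloor$, and the rounded slope $\bar d_j=\eta\lfloor d_j/\eta\rfloor$, with $\bar d_j=\infty$ on a vertical arc.

In case (a), it also records the cell of $s$, and we put $\bar J=J(s)$. In case (b), it records the vector $\lfloor s/\eta\rfloor$ and the set of blocks with $s_g\in Q_g$. On those blocks $\bar J_g=0$. On each other block, $\bar J_g$ is $D\Phi_g$ evaluated at a fixed point of the recorded grid cube outside $Q_g$. Since $\Phi$ is the $\mu^{-1}$-Lipschitz gradient of a convex function, $\bar J$ is symmetric and $0\preceq\bar J\preceq\mu^{-1}\Id$.

For a random vector $Y\in\mathbb Z^N$, comparison with the law proportional to $e^{-\eta\|\cdot\|_1}$ gives
\[
H(Y)\le N\log(3/\eta)+\eta\,\E\|Y\|_1 .
\]
By Lemma~\ref{lem:stab}(ii), $\E\|Xb\|_1\le Cn$, and $\E\|s\|_1\le Cn$ if $p\le Ln$. So the two grid vectors have entropy at most $Cn\log(1/\eta)$. The rest of the label takes at most $|\Lambda|e^{Kn}(C/\eta)^n$ values. This proves (i).

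\medskip\noindent\textbf{Step 2: flatness in case (b).}
Let $a,a'\notin Q_g$ lie in one grid cube, so that $h=\|a-a'\|\le\sqrt L\,\eta\le1/(2L)$. We claim that they are joined outside $Q_g$ by a path of length at most $Ch$.

If $\|a\|>L+1$, the segment between them is such a path. Otherwise, note that the gauge of $Q_g$ is $L$-Lipschitz, so it exceeds $1-Lh$ on the segment. Since $(1-Lh)(1+2Lh)\ge1$, the segment dilated by $1+2Lh$ avoids $Q_g$. Joining its ends radially to $a$ and $a'$ gives the path.

Integrating along this path gives
\[
\|D\Phi_g(a)-D\Phi_g(a')\|\le Ch,\qquad
\|\Phi_g(a')-\Phi_g(a)-D\Phi_g(a)(a'-a)\|\le Ch^2 .
\]
So any two vectors $s,s'$ with the same label satisfy
\begin{equation}\label{eq:flat}
\|J(s)-\bar J\|\le C\eta,\qquad\|\Phi(s)-\Phi(s')-\bar J(s-s')\|\le C\eta\|s-s'\| .
\end{equation}
In case (a), both left sides are zero.

\medskip\noindent\textbf{Step 3: a perturbation bound.}
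Write $Y=X_{I^c}$. Consider vectors $\dot v,\dot b\in\R^p$ and $\dot\alpha\in\R^{I^c}$, and put $\dot s=\dot v-Y^\top\dot\alpha$ and $e_1=\dot b-\bar J\dot s$. Suppose that:
\begin{itemize}
\item $\|\dot b\|\le\|\dot v\|/\mu$;
\item $e_1=0$ in case (a), and $\|e_1\|\le C\eta\|\dot s\|$ in case (b);
\item for $j\notin I$, $x_j^\top\dot b=0$ if $\bar d_j=\infty$, and $|\dot\alpha_j-\bar d_jx_j^\top\dot b|\le C\eta|x_j^\top\dot b|$ otherwise.
\end{itemize}
We claim that
\begin{equation}\label{eq:pert}
\|\dot b-A_I\dot v\|\le C\eta(1+\|Y\|)^4\|\dot v\| .
\end{equation}
In case (b) all slopes are at most $L$, so $\|\dot\alpha\|\le C\|Y\|\|\dot b\|$. Hence in both cases $\|e_1\|\le C\eta(1+\|Y\|)^2\|\dot v\|$.

Put $\delta=\dot b-e_1$. Let $w_j=\bar d_jx_j^\top\delta$ if $\bar d_j<\infty$, and $w_j=\dot\alpha_j$ otherwise. Then $e_2=\dot\alpha-w$ satisfies
\[
\|e_2\|\le C\eta\|Y\|\|\dot b\|+L\|Y\|\|e_1\|\le C\eta(1+\|Y\|)^3\|\dot v\| .
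\]
We have $\delta=\bar J(\dot v-Y^\top e_2-Y^\top w)$. Infinite slopes occur only in case (a), where $\delta=\dot b$, so $x_j^\top\delta=0$ for those indices. Lemma~\ref{lem:A}(i) now gives $\delta=A_I(\dot v-Y^\top e_2)$. Thus $\dot b-A_I\dot v=e_1-A_IY^\top e_2$, which proves \eqref{eq:pert}.

\medskip\noindent\textbf{Step 4: conclusion.}
For (iii), let the dotted vectors be the differences between the two datasets. The datasets share $F_I$, and $v\in\partial F_I(b)$, $v'\in\partial F_I(b')$. This gives the first condition of Step 3, and \eqref{eq:flat} gives the second. For $j\notin I$, the two points $(x_j^\top b,\alpha_j)$ and $(x_j^\top b',\alpha_j')$ lie on the same arc, and their abscissas differ by at most $\eta$. This gives the third condition, by the mean value theorem when the arc is not vertical.

For (ii), take $I=\{i\}$ and $\dot v=x_i$. Let $(\dot b,\dot\alpha)$ be the pair $(\delta,w)$ of Lemma~\ref{lem:A}(i) for the unrounded $(J,d)$. The three conditions hold by Lemma~\ref{lem:A}(ii), by \eqref{eq:flat}, and because finite slopes are rounded by at most $\eta$. Since $\gamma_i=x_i^\top\dot b$, the claim follows from \eqref{eq:pert}.\qed

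\subsection{Proof of Lemma~\ref{lem:entropy}}

Let $\cF_m$ be generated by $\omega$ and the observations outside $W_m$. Then $\cF_M\subseteq\dots\subseteq\cF_0$, and $\cD_{-I_*}$ is $\cF_M$-measurable. Let $p_m(a)=\Prob(\sigma=a\mid\cF_m)$, regarded as a probability kernel defined for all values of $\omega$ and of the observations outside $W_m$.

Let $G_m(a)$ be the value of $nZ_m/(4L^2)$ when the argument $\sigma$ of the subspaces is replaced by $a$. Where a subspace is undefined, take it to be $\{0\}$. Each $G_m(a)$ is $\cF_{m-1}$-measurable. By Jensen's inequality, and then by conditioning on $\cF_{m-1}$,
\begin{equation}\label{eq:dv}
\E\Big[G_m(\sigma)-\log\frac{p_{m-1}(\sigma)}{p_m(\sigma)}\Big]
\le\log\E\Big[e^{G_m(\sigma)}\frac{p_m(\sigma)}{p_{m-1}(\sigma)}\Big]
\le\log\E\sum_ap_m(a)e^{G_m(a)} .
\end{equation}

Split the last expectation according to the value of $\omega$, which has at most $(M+2)^k$ possibilities. In each term, substitute that value and discard the indicator that $\omega$ takes it. This can only increase the term.

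The sets $W_m$ are now deterministic, and the observations have their original product law. For each $T\subseteq W_m\setminus W_{m-1}$, the matrix $X_T$ is independent of the pair formed by $p_m(a)$ and the subspace $V_m(T)$ at $\sigma=a$. Bound the maximum over $T$ by a sum of at most $2^k$ terms, and apply Lemma~\ref{lem:net}. Since $\sum_ap_m(a)=1$, each value of $\omega$ contributes at most $2^k\cdot5^{2k}\cdot2^k=100^k$.

Therefore \eqref{eq:dv} gives
\[
\frac{n}{4L^2}\,\E Z_m\le H(\sigma\mid\cF_m)-H(\sigma\mid\cF_{m-1})+k\log\big(100(M+2)\big).
\]
Summed over $m$, the entropy differences telescope to at most $H(\sigma\mid\cF_M)\le H(\sigma\mid\cD_{-I_*})$.\qed

\end{document}
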